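\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[round]{natbib}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\depth}{\mathfrak{D}}
\DeclareMathOperator{\reg}{Reg}
\SetKwProg{Fn}{function}{}{}

\title{A Simple Proof of Near-Optimal Trigger Regret\\ in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides, Farina and Sandholm (2023) proved that multiplayer perfect-recall extensive-form games admit efficient uncoupled learning dynamics under which every player has $O(\log T)$ \emph{trigger regret} after $T$ rounds. We give a short and elementary proof of this theorem. The proof yields more: the regret is bounded independently of $T$, and the dependence on the size of the game is smaller. Play therefore approaches the sets of \emph{extensive-form correlated} and \emph{coarse correlated equilibria} at rate $1/T$.

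The argument has two parts. First, along any path of information sets, the fixed point of a mixture of trigger deviations is the stationary distribution of a single small Markov chain. This makes its stability immediate. Second, all of a player's local decisions are driven by one closed-form rule, based on the \emph{multiplicative optimism} of Soleymani and Piliouras (2026), and are analyzed with one barrier potential.
\end{abstract}

\section{Introduction}

Agents who meet repeatedly in a game usually have to learn from their own feedback, without access to anyone else's payoffs. Their performance is judged in hindsight. Given a class $\Phi$ of rules for modifying a strategy, the \emph{$\Phi$-regret} of a player is the most it could have gained by applying one rule from $\Phi$ in every round~\citep{Gordon08}. In games with sequential moves and imperfect information, a natural class consists of the \emph{trigger deviations}, which obey a mediator until a specified action is recommended and then switch to a fixed plan. The resulting \emph{trigger regret} measures how far empirical play is from being an \emph{extensive-form correlated equilibrium (EFCE)}~\citep{Stengel08,Celli20,Farina22Simple}.

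Against an adversary, trigger regret can grow like $\sqrt T$. When all players run a suitable algorithm, \citet{Anagnostides22Faster} reduced this to $O(T^{1/4})$, and \citet{Anagnostides23} to $O(\log T)$.\footnote{In the introduction, $O(\cdot)$ hides factors polynomial in the size of the game.} The logarithmic bound has a proof in several layers. It imports the analysis of a lifted, log-regularized optimistic algorithm~\citep{Farina22Near} and composes many copies of that algorithm through a regret circuit. It then writes the strategy played as a rational function of low degree, by an induction over the game tree that rests on a refinement of the Markov chain tree theorem. A second proof follows from the recent work of \citet{Pollatos26}, who treat all linear deviations using a log-barrier over matrices, a resolvent-trace inequality and Bernstein's inequality. This paper is about the following question.
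\begin{quote}
\centering
\emph{How much of this machinery does fast convergence to EFCE require?}
\end{quote}

\subsection{Our Contributions}

We prove the theorem of \citet{Anagnostides23} from first principles, in a stronger form.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
\label{thm:informal}
Every perfect-recall extensive-form game admits efficient uncoupled learning dynamics under which each player's trigger regret is $O(1)$, and in particular $O(\log T)$, after any number $T\ge2$ of rounds.
\end{theorem}

\begin{corollary}
\label{cor:informal}
Under these dynamics, the empirical play after $T$ rounds is an $O(1/T)$-approximate EFCE.
\end{corollary}

The setting and the feedback are those of \citet{Anagnostides23}, and our explicit bound is no larger than theirs in any parameter. The dynamics that achieve it are different from theirs. To our knowledge, no horizon-independent bound polynomial in the size of the game was previously known for trigger regret. The only outside result used to prove Theorem~\ref{thm:informal} is that an affine self-map of a polytope has a fixed point.

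\paragraph{Overview of our techniques}
Following \citet{Gordon08} and \citet{Farina22Simple}, a player keeps a weight and a continuation strategy for each trigger, and plays a fixed point of the resulting mixture of deviations. The counterfactual decomposition of \citet{Zinkevich07} reduces trigger regret to polynomially many \emph{local regrets} (Lemma~\ref{lem:local}). We attach one positive weight to each of them.

The main difficulty in earlier proofs is to show that the fixed point moves little when the weights move little. A bound obtained one information set at a time threatens to grow exponentially with the depth. We instead treat a whole path of information sets at once. The sequences that leave the path carry total probability one, and on them the fixed-point equation \emph{is} the balance equation of a Markov chain (Lemma~\ref{lem:chain}). A single use of a classical perturbation bound, whose proof takes a few lines, then gives stability.

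After this step, we use only three facts: the local regrets are bounded, they are orthogonal to the weights, and they are Lipschitz in the logarithms of the weights. A local regret with running total $R$ and most recent value $r$ receives the weight
\[
\frac{1+\eta r}{(B-R)^2}.
\]
A direct calculation shows that the sum of the terms $1/(B-R)$ stays small, so no total ever reaches the constant $B$. The factor $1+\eta r$, the reciprocal shape of the potential, and the cancellation they produce come from \citet{Soleymani26}, who used them for external regret in normal-form games. We observe that the three facts above suffice for this mechanism. Since we allow polynomial dependence on the number of weights, their piecewise potential, power-norm aggregation and Hellinger estimates can be replaced by a plain barrier, of the kind familiar from \citet{Batson12}.

\subsection{Further Related Work}

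Fast rates in self-play are usually derived from the RVU inequality of \citet{Syrgkanis15}, which trades the variation of a player's utilities against the player's own movement. For external regret in general-sum games, polylogarithmic bounds~\citep{Daskalakis21,Farina22Near} have recently been superseded by constant ones~\citep{Liu26,Abbadi26,Soleymani26,Ha26}. Several of these algorithms can be run efficiently in extensive-form games, but their guarantees concern external regret. For swap regret in normal-form games, the known bounds went from $O(T^{1/4})$~\citep{Chen20} to logarithmic~\citep{Anagnostides22Uncoupled}, sublogarithmic~\citep{Tsuchiya26} and constant~\citep{Mai26}. Applying them to the normal form of an extensive-form game incurs an exponential cost.

The entrywise perturbation bound for Markov chains that we use is classical~\citep{OCinneide93}. Bounds of this type were applied to swap regret by \citet{Chen20} and \citet{Anagnostides22Uncoupled}. Multiplicative stability of trigger fixed points was first shown by \citet{Anagnostides22Faster}, by induction over the tree. Our contribution to that step is the reduction to one chain, which we have not seen elsewhere. The result of \citet{Pollatos26} covers more deviations than ours, with a bound that is logarithmic in $T$ and quadratic in the number of players.

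\section{Preliminaries}

This section fixes the model, which is that of \citet{Anagnostides23}.

\paragraph{Notation}
Subscripts $i$ refer to players and superscripts $(t)$ to rounds. We write $x[k]$ for a coordinate of a vector and $e_k$ for a unit vector. Products, quotients, logarithms and inequalities of vectors are taken entrywise. Two nonnegative numbers $c,c'$ are \emph{$\epsilon$-close} if $e^{-\epsilon}c\le c'\le e^{\epsilon}c$, and two vectors are $\epsilon$-close if all their entries are. Sums preserve $\epsilon$-closeness, and under products and quotients the parameters $\epsilon$ add.

\subsection{Online Learning and $\Phi$-Regret}

In round $t$, each of $n$ players chooses a strategy $x_i^{(t)}$ from a polytope. It then observes the vector $u_i^{(t)}=u_i(x_{-i}^{(t)})$, for which $\langle u_i^{(t)},x\rangle$ is the expected payoff of $x$ against the others' current strategies. The dynamics are \emph{uncoupled} if each player uses only its own strategy set, its own observations, and common size parameters. For a class $\Phi$ of linear self-maps of the polytope, the $\Phi$-regret of player $i$ is
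\[
\reg^T_{\Phi}\coloneqq\max_{\phi\in\Phi}\sum_{t=1}^T\bigl\langle u_i^{(t)},\phi(x_i^{(t)})-x_i^{(t)}\bigr\rangle .
\]

\subsection{Background on Extensive-Form Games}

We consider a finite game tree with perfect recall, leaf set $\cZ$, and payoffs $u_i:\cZ\to[-1,1]$. Players who never move are ignored. An information set $j$ has action set $\cA_j$. The nonempty \emph{sequences} of player $i$ are the pairs $\sigma=(j,a)$, where $j$ belongs to $i$ and $a\in\cA_j$; we write $j(\sigma)\coloneqq j$. They form the set $\Sigma_i^*$, and $\Sigma_i\coloneqq\Sigma_i^*\cup\{\varnothing\}$.

By perfect recall, the sequences and information sets of player $i$ form a tree rooted at $\varnothing$. The parent of $(j,a)$ is $j$, and the parent of $j$ is the last sequence $\sigma_j$ that $i$ plays before $j$. We write $\prec$ for ``is a proper ancestor of'' and $\preceq$ to allow equality, and set $\Sigma_j\coloneqq\{\sigma\in\Sigma_i:\sigma\succeq j\}$.

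\paragraph{Sequence-form strategies}
The strategy polytope $\cQ_i$ consists of the vectors $x\in\R_{\ge0}^{\Sigma_i}$ with $x[\varnothing]=1$ that satisfy the \emph{flow constraint} $\sum_{a\in\cA_j}x[(j,a)]=x[\sigma_j]$ at every $j$. The polytope $\cQ_j$ of strategies rooted at $j$ consists of the vectors $q\in\R_{\ge0}^{\Sigma_i}$ that vanish outside $\Sigma_j$, have $\sum_{a\in\cA_j} q[(j,a)]=1$, and satisfy the flow constraints at all $j'\succ j$. Every $q\in\cQ_j$ agrees on $\Sigma_j$ with some strategy in $\cQ_i$: take the actions leading to $j$, and then follow $q$.

Let $\sigma_i(z)$ be the last sequence of $i$ on the way to the leaf $z$, and let $p_c(z)$ be the product of the chance probabilities on the way. For every $y\in\R^{\Sigma_i}$,
\begin{equation}
\label{eq:payoff}
\langle u_i(x_{-i}),y\rangle=\sum_{z\in\cZ}u_i(z)\,p(z),
\qquad
p(z)\coloneqq p_c(z)\,y[\sigma_i(z)]\prod_{i'\ne i}x_{i'}[\sigma_{i'}(z)].
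\end{equation}
When $y\in\cQ_i$, the numbers $p(z)$ are the probabilities of the outcomes and sum to one.

We use the size parameters $|\Sigma|\coloneqq\max_i|\Sigma_i|$, $|\cA|\coloneqq\max_j|\cA_j|$ and $\|\cQ\|_1\coloneqq\max_i\max_{x\in\cQ_i}\|x\|_1$. The depth $\depth$ is the largest number of information sets of one player along a path.

\paragraph{Trigger deviations and EFCE}
Let $x_{\succeq\tau}$ denote $x$ with all coordinates $\sigma\not\succeq\tau$ set to zero.

\begin{definition}[\citealp{Farina22Simple}]
The \emph{trigger deviation} with trigger $\tau\in\Sigma_i^*$ and continuation $\pi\in\cQ_{j(\tau)}$ is the linear map
\[
\phi_{\tau\to\pi}(x)\coloneqq x-x_{\succeq\tau}+x[\tau]\,\pi .
\]
The convex hull of these maps is denoted by $\Psi_i$, and $\reg^T_{\Psi_i}$ is the \emph{trigger regret}.
\end{definition}

Each $\phi_{\tau\to\pi}$ preserves nonnegativity and the flow constraints, so it maps $\cQ_i$ into itself. By linearity, the maximum defining $\reg^T_{\Psi_i}$ is attained at one of these maps.

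A distribution over profiles of deterministic strategies is an \emph{$\epsilon$-approximate EFCE} if no player gains more than $\epsilon$ in expectation from a trigger deviation. By multilinearity, the average over $T$ rounds of the product distributions of play has this property with $\epsilon=\frac1T\max_i\reg^T_{\Psi_i}$~\citep{Farina22Simple}. Extensive-form \emph{coarse} correlated equilibria (EFCCE)~\citep{Farina20} correspond in the same way to the \emph{coarse} trigger deviations $\phi_{j\to\pi}(x)\coloneqq x-x_{\succeq j}+x[\sigma_j]\,\pi$, where $\pi\in\cQ_j$.

\section{Learning EFCE with Constant Regret}
\label{sec:main}

Section~\ref{sec:local} defines the local regrets and the algorithm. Section~\ref{sec:fixed} shows that the fixed points are stable, and Section~\ref{sec:together} derives the regret bound. Complete proofs appear, in the same order, in Appendix~\ref{app:proofs}. We drop the index $i$ from vectors when only one player is involved.

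\subsection{Local Regrets for Trigger Deviations}
\label{sec:local}

Player $i$ keeps one weight for each trigger, and one for each pair of a trigger and a sequence that may follow it. The weights are thus indexed by
\[
\cK_i\coloneqq\Sigma_i^*\;\cup\;\{(\tau,\sigma):\tau\in\Sigma_i^*,\ \sigma\in\Sigma_{j(\tau)}\},
\qquad |\cK_i|\le|\Sigma|^2 .
\]

\paragraph{From weights to strategies}
Let $w\in\R_{>0}^{\cK_i}$. After the trigger $\tau$, the continuation chooses actions in proportion to their weights. Formally, for $j\succeq j(\tau)$ and $\sigma\in\Sigma_{j(\tau)}$, define from the leaves upward
\begin{equation}
\label{eq:continuation}
q_\tau^{\sigma}\coloneqq e_\sigma+\sum_{j':\,\sigma_{j'}=\sigma}q_\tau^{j'},
\qquad
q_\tau^{j}\coloneqq\frac{\sum_{a\in\cA_j}w[\tau,(j,a)]\;q_\tau^{(j,a)}}{\sum_{a\in\cA_j}w[\tau,(j,a)]},
\qquad
q_\tau\coloneqq q_\tau^{j(\tau)} .
\end{equation}
Both $q_\tau^j$ and $q_\tau^{(j,a)}$ lie in $\cQ_j$; the latter is forced to play $a$ at $j$. The continuation $q_\tau$ is positive on $\Sigma_{j(\tau)}$. The player's strategy is the point $x\in\cQ_i$ that satisfies
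\begin{equation}
\label{eq:fixed}
\sum_{\tau\in\Sigma_i^*}w[\tau]\,\bigl(x[\tau]\,q_\tau-x_{\succeq\tau}\bigr)=0 .
\end{equation}
This says that $x$ is a fixed point of the average of the maps $\phi_{\tau\to q_\tau}$ with weights $w[\tau]$. A solution therefore exists, and Proposition~\ref{prop:stable} shows that it is unique.

\paragraph{Local regrets}
Given a utility vector $u$, define $r\in\R^{\cK_i}$ by
\begin{equation}
\label{eq:local}
r[\tau]\coloneqq\bigl\langle u,\;x[\tau]\,q_\tau-x_{\succeq\tau}\bigr\rangle,
\qquad
r[\tau,\sigma]\coloneqq\bigl\langle u,\;x[\tau]\,q_\tau^{\sigma}-x[\tau]\,q_\tau^{j(\sigma)}\bigr\rangle .
\end{equation}
The first quantity is the gain from deviating to the current continuation. The second is the counterfactual regret of that continuation for not playing $\sigma$. The next lemma combines the decompositions of \citet{Gordon08} and \citet{Zinkevich07}.

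\begin{lemma}
\label{lem:local}
For all $w>0$ and all $u$, we have $\langle w,r\rangle=0$. Moreover, for every $\tau\in\Sigma_i^*$ and $\pi\in\cQ_{j(\tau)}$,
\begin{equation}
\label{eq:decomposition}
\langle u,\phi_{\tau\to\pi}(x)-x\rangle=r[\tau]+\sum_{\sigma\in\Sigma_{j(\tau)}}\pi[\sigma]\,r[\tau,\sigma].
\end{equation}
\end{lemma}

The coefficients on the right of~\eqref{eq:decomposition} are nonnegative, do not depend on the round, and sum to $1+\|\pi\|_1\le\|\cQ\|_1$. Writing $R_i^{(T)}\coloneqq\sum_{t\le T}r_i^{(t)}$, we conclude that for every $B\ge0$,
\begin{equation}
\label{eq:reduction}
R_i^{(T)}\le B\quad\Longrightarrow\quad\reg^T_{\Psi_i}\le\|\cQ\|_1B .
\end{equation}

\paragraph{The algorithm}
Algorithm~\ref{alg:main} keeps all the totals below a fixed barrier $B$ by giving more weight to those that come close to it. The identity $\langle w,r\rangle=0$ is the usual starting point of potential-based regret matching~\citep{Hart01}. That the totals never reach $B$ in self-play, so that the weights are well defined, is part of Theorem~\ref{thm:main}.

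\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{$\eta\coloneqq1/(48\,n|\Sigma|\depth)$, \ $B\coloneqq16|\Sigma|^2/\eta$, \ $R^{(0)}=r^{(0)}\coloneqq0\in\R^{\cK_i}$}
\Fn{\textsc{NextStrategy}$()$}{
$\alpha^{(t)}\leftarrow1/(B-R^{(t-1)})$\;
$w^{(t)}\leftarrow(\alpha^{(t)})^2\,(1+\eta r^{(t-1)})$\;
\Return the solution $x^{(t)}\in\cQ_i$ of~\eqref{eq:fixed} for the weights $w^{(t)}$\;
}
\Fn{\textsc{ObserveUtility}$(u^{(t)})$}{
Compute $r^{(t)}$ from $w^{(t)}$, $x^{(t)}$ and $u^{(t)}$ by~\eqref{eq:local}\;
$R^{(t)}\leftarrow R^{(t-1)}+r^{(t)}$\;
}
\caption{Trigger-regret minimizer for player $i$}
\label{alg:main}
\end{algorithm}

\subsection{Fixed Points as Stationary Distributions}
\label{sec:fixed}

Given \emph{rates} $\rho:S\times S\to\R_{>0}$ on a finite set $S$, a probability vector $x$ on $S$ is \emph{stationary} if
\begin{equation}
\label{eq:balance}
x[\sigma]\sum_{\sigma'\in S}\rho(\sigma,\sigma')=\sum_{\sigma'\in S}x[\sigma']\,\rho(\sigma',\sigma)
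\qquad\text{for all }\sigma\in S .
\end{equation}
Fix an information set $j$ and consider the path leading to it. A deterministic strategy either leaves this path at some earlier information set, or reaches $j$ and picks an action there. These alternatives are listed by
\[
S_j\coloneqq\{\sigma\in\Sigma_i^*:\ j(\sigma)\preceq j,\ \sigma\not\prec j\}.
\]
The effect of a trigger deviation on which alternative occurs depends only on the current alternative. This is the idea behind our key lemma.

\begin{lemma}
\label{lem:chain}
If $x\in\cQ_i$ solves~\eqref{eq:fixed}, then its restriction to $S_j$ is a probability vector, and it is stationary for the positive rates
\[
\rho(\sigma,\sigma')\coloneqq\sum_{\tau\in\Sigma_i^*:\,\tau\preceq\sigma}w[\tau]\,q_\tau[\sigma'],
\qquad\sigma,\sigma'\in S_j .
\]
\end{lemma}

The rates do not involve $x$, so there is nothing to propagate down the tree. We can apply the following known bound directly. Its proof is included for completeness.

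\begin{lemma}[cf.\ \citealp{OCinneide93}]
\label{lem:markov}
Let $x$ and $x'$ be stationary for positive rates $\rho$ and $\rho'$ on $m$ states. If $\rho$ and $\rho'$ are $\epsilon$-close, then $x$ and $x'$ are positive and $2(m-1)\epsilon$-close.
\end{lemma}

\begin{proposition}
\label{prop:stable}
Equation~\eqref{eq:fixed} has a unique solution in $\cQ_i$, and this solution is positive. If two weight vectors are $\delta$-close, then the corresponding vectors in~\eqref{eq:continuation} are $2\depth\delta$-close, and the corresponding solutions of~\eqref{eq:fixed} are $6(|\Sigma|-1)\depth\delta$-close.
\end{proposition}

\begin{remark}
Lemmas~\ref{lem:chain} and~\ref{lem:markov} hold for any positive trigger weights and any continuations of full support. Since $|S_j|\le|\cA|\depth$, they show that fixed points are $2|\cA|\depth\epsilon$-close whenever the vectors $w[\tau]q_\tau$ are $\epsilon$-close. Up to constants, this is the estimate obtained in Section~3.2 of \citet{Anagnostides23}. The two lemmas can therefore also replace the rational-function argument in the analysis of their algorithm.
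\end{remark}

A profile of weights $\mathbf w=(w_1,\dots,w_n)$ determines all strategies, hence all utility vectors, and hence the local regrets $r_i(\mathbf w)$ of each player. Stability carries over to this map.

\begin{proposition}
\label{prop:lipschitz}
For every player $i$ and all positive profiles $\mathbf w,\mathbf w'$, we have $\|r_i(\mathbf w)\|_\infty\le2$ and
\[
\|r_i(\mathbf w)-r_i(\mathbf w')\|_\infty\le12|\Sigma|\depth\sum_{i'=1}^n\|\log w_{i'}-\log w'_{i'}\|_\infty .
\]
\end{proposition}

\subsection{Combining the Pieces}
\label{sec:together}

Suppose that all players run Algorithm~\ref{alg:main}, and define
\[
P_i^{(t)}\coloneqq\sum_{k\in\cK_i}\alpha_i^{(t)}[k],
\qquad
g_i^{(t)}\coloneqq\bigl\|\alpha_i^{(t)}r_i^{(t)}\bigr\|_2,
\qquad
d^{(t)}\coloneqq\max_i\bigl\|r_i^{(t)}-r_i^{(t-1)}\bigr\|_\infty .
\]
Here $P_i^{(t)}$ is the potential, and $d^{(t)}$ is the error made in predicting the local regrets by their previous values. The next lemma takes the place of the RVU inequality. Its first bound adapts the cancellation of \citet{Soleymani26} to our barrier.

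\begin{lemma}
\label{lem:step}
Suppose that $R_i^{(t-1)}<B$ and $P_i^{(t)}\le\eta/8$ for every player $i$. Then, for every $i$, we have $R_i^{(t)}<B$ and
\begin{align}
P_i^{(t+1)}-P_i^{(t)}&\le\frac{\eta^3}{128}\bigl(d^{(t)}\bigr)^2-\frac\eta4\bigl(g_i^{(t)}\bigr)^2,\label{eq:potential}\\
\bigl\|\log w_i^{(t+1)}-\log w_i^{(t)}\bigr\|_\infty&\le4g_i^{(t)}+2\eta\,d^{(t)} .\label{eq:movement}
\end{align}
\end{lemma}

By~\eqref{eq:movement} and Proposition~\ref{prop:lipschitz}, the prediction errors are controlled by the quantities $g_i^{(t)}$, which appear with a negative sign in~\eqref{eq:potential}. Since the potentials are positive, both are square-summable. We close this loop by looking at the player with the largest sum, as \citet{Ha26} also do, and obtain the main result.

\begin{theorem}
\label{thm:main}
If all players run Algorithm~\ref{alg:main}, then the dynamics are well defined, and for every player $i$ and every $T\ge1$,
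\[
\reg^T_{\Psi_i}\le768\,n\,|\Sigma|^3\,\|\cQ\|_1\,\depth .
\]
A round costs player $i$ only $O(|\Sigma_i|^3)$ arithmetic operations.
\end{theorem}

The bound of \citet{Anagnostides23} is $Cn|\Sigma|^{3.5}\|\cQ\|_1|\cZ||\cA|\depth\log T$ for a universal constant $C$. Theorem~\ref{thm:main} implies it for all $T\ge2$, with a factor of order $|\Sigma|^{0.5}|\cZ||\cA|\log T$ to spare. As in their analysis, the updates are taken to be exact. Corollary~\ref{cor:informal} follows at once.

Coarse deviations need no separate treatment. For $x\in\cQ_i$ we have $\phi_{j\to\pi}(x)-x=\sum_{a\in\cA_j}(\phi_{(j,a)\to\pi}(x)-x)$, which gives the following.

\begin{corollary}
Under the same dynamics, the coarse trigger regret of each player is at most $768\,n|\Sigma|^3\|\cQ\|_1|\cA|\depth$. Empirical play therefore approaches the set of EFCCE at rate $1/T$.
\end{corollary}

\begin{remark}[Arbitrary opponents]
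A player can protect itself by the standard switching device. It runs Algorithm~\ref{alg:main} until $P_i^{(t)}>\eta/8$, which never happens in self-play. Up to that point its totals are below $B$, because that conclusion of Lemma~\ref{lem:step} uses only the player's own potential and $\|r\|_\infty\le2$. From then on, it takes $w^{(t)}$ from the anytime exponential-weights algorithm on $\cK_i$, fed with the utilities $r^{(t)}$. That algorithm has external regret $O(\sqrt{T\log|\cK_i|})$ on bounded utilities~\citep[Theorem~2.3]{CesaBianchi06}, and its own payoff $\langle w^{(t)},r^{(t)}\rangle$ is always zero. By~\eqref{eq:reduction}, the trigger regret is at most $\|\cQ\|_1\bigl(B+O(\sqrt{T\log|\Sigma|})\bigr)$ however the others play.
\end{remark}

\section{Conclusions and Future Research}

Near-optimal trigger regret follows from two elementary facts. Trigger fixed points are stationary distributions along paths, and a barrier with multiplicative optimism keeps orthogonal, log-Lipschitz local regrets bounded. The same argument removes the dependence on the horizon.

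We have not tried to optimize the polynomial in Theorem~\ref{thm:main}. In particular, it would be interesting to obtain the $\sqrt n$ dependence that is known for external regret. Another question is whether the logarithmic bound of \citet{Pollatos26} for all linear deviations can be made constant. Lemma~\ref{lem:chain} does not extend to that class directly, since a linear deviation may consult recommendations that lie off the path.

\begin{thebibliography}{99}

\bibitem[Abbadi et~al.(2026)]{Abbadi26}
O.~Abbadi, R.~Laraki, and P.~Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.

\bibitem[Anagnostides et~al.(2022a)]{Anagnostides22Faster}
I.~Anagnostides, G.~Farina, C.~Kroer, A.~Celli, and T.~Sandholm. Faster no-regret learning dynamics for extensive-form correlated and coarse correlated equilibria. In \emph{EC}, 2022.

\bibitem[Anagnostides et~al.(2022b)]{Anagnostides22Uncoupled}
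I.~Anagnostides, G.~Farina, C.~Kroer, C.-W. Lee, H.~Luo, and T.~Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. In \emph{NeurIPS}, 2022.

\bibitem[Anagnostides et~al.(2023)]{Anagnostides23}
I.~Anagnostides, G.~Farina, and T.~Sandholm. Near-optimal $\Phi$-regret learning in extensive-form games. In \emph{ICML}, 2023. arXiv:2208.09747.

\bibitem[Batson et~al.(2012)]{Batson12}
J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing}, 41(6), 2012.

\bibitem[Celli et~al.(2020)]{Celli20}
A.~Celli, A.~Marchesi, G.~Farina, and N.~Gatti. No-regret learning dynamics for extensive-form correlated equilibrium. In \emph{NeurIPS}, 2020.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CesaBianchi06}
N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Chen and Peng(2020)]{Chen20}
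X.~Chen and B.~Peng. Hedging in games: Faster convergence of external and swap regrets. In \emph{NeurIPS}, 2020.

\bibitem[Daskalakis et~al.(2021)]{Daskalakis21}
C.~Daskalakis, M.~Fishelson, and N.~Golowich. Near-optimal no-regret learning in general games. In \emph{NeurIPS}, 2021.

\bibitem[Farina et~al.(2020)]{Farina20}
G.~Farina, T.~Bianchi, and T.~Sandholm. Coarse correlation in extensive-form games. In \emph{AAAI}, 2020.

\bibitem[Farina et~al.(2022a)]{Farina22Near}
G.~Farina, I.~Anagnostides, H.~Luo, C.-W. Lee, C.~Kroer, and T.~Sandholm. Near-optimal no-regret learning dynamics for general convex games. In \emph{NeurIPS}, 2022.

\bibitem[Farina et~al.(2022b)]{Farina22Simple}
G.~Farina, A.~Celli, A.~Marchesi, and N.~Gatti. Simple uncoupled no-regret learning dynamics for extensive-form correlated equilibrium. \emph{Journal of the ACM}, 69(6), 2022.

\bibitem[Gordon et~al.(2008)]{Gordon08}
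G.~J. Gordon, A.~Greenwald, and C.~Marks. No-regret learning in convex games. In \emph{ICML}, 2008.

\bibitem[Ha and Luo(2026)]{Ha26}
J.~Ha and H.~Luo. Cautiously adaptive optimistic Hedge in general-sum games: Constant regret and (doubly) exponential improvement. arXiv:2611.41020, 2026.

\bibitem[Hart and Mas-Colell(2001)]{Hart01}
S.~Hart and A.~Mas-Colell. A general class of adaptive strategies. \emph{Journal of Economic Theory}, 98(1), 2001.

\bibitem[Liu et~al.(2026)]{Liu26}
M.~Liu, G.~Farina, and A.~Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.

\bibitem[Mai(2026)]{Mai26}
T.~Mai. Constant swap regret in general-sum games via two-scale higher-order optimism. Preprint, 2026.

\bibitem[O'Cinneide(1993)]{OCinneide93}
C.~A. O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. \emph{Numerische Mathematik}, 65, 1993.

\bibitem[Pollatos and Marchesi(2026)]{Pollatos26}
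V.~Pollatos and A.~Marchesi. Breaking the square-root barrier for linear swap regret in polyhedral games. arXiv:2611.33081, 2026.

\bibitem[Soleymani and Piliouras(2026)]{Soleymani26}
A.~Soleymani and G.~Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.

\bibitem[Syrgkanis et~al.(2015)]{Syrgkanis15}
V.~Syrgkanis, A.~Agarwal, H.~Luo, and R.~E. Schapire. Fast convergence of regularized learning in games. In \emph{NIPS}, 2015.

\bibitem[Tsuchiya(2026)]{Tsuchiya26}
T.~Tsuchiya. Sublogarithmic swap regret in multiplayer general-sum games via hybrid regularization. arXiv:2608.04149, 2026.

\bibitem[von Stengel and Forges(2008)]{Stengel08}
B.~von Stengel and F.~Forges. Extensive-form correlated equilibrium: Definition and computational complexity. \emph{Mathematics of Operations Research}, 33(4), 2008.

\bibitem[Zinkevich et~al.(2007)]{Zinkevich07}
M.~Zinkevich, M.~Johanson, M.~Bowling, and C.~Piccione. Regret minimization in games with incomplete information. In \emph{NIPS}, 2007.

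\end{thebibliography}

\appendix
\section{Omitted Proofs}
\label{app:proofs}

\subsection{Local Regrets}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Pairing~\eqref{eq:fixed} with $u$ gives $\sum_\tau w[\tau]\,r[\tau]=0$. For each $\tau$ and each $j\succeq j(\tau)$, the definition of $q_\tau^j$ gives $\sum_{a\in\cA_j}w[\tau,(j,a)]\,r[\tau,(j,a)]=0$. Adding these identities yields $\langle w,r\rangle=0$.

Now fix $\tau$ and $\pi\in\cQ_{j(\tau)}$. With $\sigma$ ranging over $\Sigma_{j(\tau)}$, the definition of $q_\tau^\sigma$ and the flow constraints of $\pi$ give, respectively,
\[
\sum_\sigma\pi[\sigma]\,q_\tau^\sigma=\pi+\sum_{j\succ j(\tau)}\pi[\sigma_j]\,q_\tau^j,
\qquad
\sum_\sigma\pi[\sigma]\,q_\tau^{j(\sigma)}=q_\tau+\sum_{j\succ j(\tau)}\pi[\sigma_j]\,q_\tau^j .
\]
Subtracting, we get $\sum_\sigma\pi[\sigma]\,r[\tau,\sigma]=x[\tau]\langle u,\pi-q_\tau\rangle$. Adding $r[\tau]$ gives~\eqref{eq:decomposition}.
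\end{proof}

\subsection{Stability of the Fixed Points}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Write $S=S_j$, and let $\Gamma\coloneqq\{\tau\in\Sigma_i^*:j(\tau)\preceq j\}$ be the set of triggers at information sets on the path to $j$. The flow constraints telescope along the path. Hence, for each $j'\preceq j$,
\[
\sum_{\sigma\in S:\,\sigma\succeq j'}y[\sigma]=\sum_{a\in\cA_{j'}}y[(j',a)]
\qquad\text{for all }y\in\cQ_i\cup\cQ_{j'} .
\]
Taking $j'$ to be the first information set on the path shows that $\sum_{\sigma\in S}x[\sigma]=1$. Moreover, every $\tau\in\Gamma$ satisfies
\begin{equation}
\label{eq:telescope}
\sum_{\sigma'\in S}q_\tau[\sigma']=1,
\qquad
\sum_{\sigma'\in S:\,\sigma'\succeq\tau}x[\sigma']=x[\tau].
\end{equation}
For the first identity, take $j'=j(\tau)$. For the second, if $\tau\in S$ then the sum has the single term $\sigma'=\tau$; otherwise, take $j'$ to be the child of $\tau$ on the path.

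For $\sigma\in S$, the $\sigma$-coordinate of~\eqref{eq:fixed} reads
\[
x[\sigma]\sum_{\tau\in\Gamma:\,\tau\preceq\sigma}w[\tau]=\sum_{\tau\in\Gamma}w[\tau]\,q_\tau[\sigma]\,x[\tau],
\]
because a trigger outside $\Gamma$ has $\tau\not\preceq\sigma$ and $q_\tau[\sigma]=0$. By the first identity in~\eqref{eq:telescope}, the left side equals $x[\sigma]\sum_{\sigma'}\rho(\sigma,\sigma')$. By the second, the right side equals $\sum_{\sigma'}x[\sigma']\rho(\sigma',\sigma)$. This is~\eqref{eq:balance}.

Finally, each $\sigma\in S$ has some $\tau\preceq\sigma$ at the first information set of the path, and that $q_\tau$ is positive on all of $S$. So the rates are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
The right side of~\eqref{eq:balance} is positive, so $x,x'>0$. Number the states so that the ratios $h_k\coloneqq x'[k]/x[k]$ satisfy $h_1\ge\dots\ge h_m$, and fix $\ell<m$. Summing~\eqref{eq:balance} over the first $\ell$ states shows that the flow out of this set equals the flow into it:
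\[
\sum_{k\le\ell<k'}x[k]\,\rho(k,k')=\sum_{k\le\ell<k'}x[k']\,\rho(k',k)\eqqcolon F>0 .
\]
The same equality holds for $x'$ and $\rho'$. There the left side is at least $e^{-\epsilon}h_\ell F$ and the right side is at most $e^{\epsilon}h_{\ell+1}F$. Hence $h_\ell\le e^{2\epsilon}h_{\ell+1}$ for each $\ell$, and so $h_1\le e^{2(m-1)\epsilon}h_m$. Both vectors sum to one, so $h_m\le1\le h_1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $w,w'$ be $\delta$-close, and let $x,x'\in\cQ_i$ be any corresponding solutions of~\eqref{eq:fixed}. Each nonzero entry of a vector in~\eqref{eq:continuation} is a product of at most $\depth$ ratios $w[\tau,(j,a)]/\sum_{a'}w[\tau,(j,a')]$. These vectors are therefore $2\depth\delta$-close, and the rates in Lemma~\ref{lem:chain} are $3\depth\delta$-close. Every nonempty sequence $(j,a)$ belongs to $S_j$, and $|S_j|\le|\Sigma|$. By Lemma~\ref{lem:markov}, $x$ and $x'$ are positive and $6(|\Sigma|-1)\depth\delta$-close. Taking $w'=w$ gives uniqueness.
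\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Let $\delta_{i'}\coloneqq\|\log w_{i'}-\log w'_{i'}\|_\infty$ and $\Delta\coloneqq6|\Sigma|\depth\sum_{i'}\delta_{i'}$. By~\eqref{eq:local}, each local regret of player $i$ is a difference of two terms $\langle u_i(x_{-i}),y\rangle$. In each of them, $y$ is either $x_{\succeq\tau}$ or $x[\tau]$ times a vector from~\eqref{eq:continuation}. It suffices to show that such a term is at most $1$ in absolute value and changes by at most $\Delta$.

The vector $y$ is nonnegative and bounded entrywise by a strategy in $\cQ_i$. So the numbers $p(z)$ in~\eqref{eq:payoff} are nonnegative and sum to at most $1$, which gives the first claim. Let $y'$ and $p'(z)$ be the corresponding quantities for $\mathbf w'$. By Proposition~\ref{prop:stable}, $y$ and $y'$ are $6|\Sigma|\depth\delta_i$-close, and $x_{i'}$ and $x'_{i'}$ are $6|\Sigma|\depth\delta_{i'}$-close. Thus $p(z)$ and $p'(z)$ are $\Delta$-close, and
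\[
|p(z)-p'(z)|\le\tanh(\Delta/2)\,\bigl(p(z)+p'(z)\bigr)\le\tfrac\Delta2\bigl(p(z)+p'(z)\bigr).
\]
Summing over $z$ gives the second claim.
\end{proof}

\subsection{The Regret Bound}

Throughout, we use $\eta\le1/4$ and $\|r_i^{(t)}\|_\infty\le2$. In particular, $1+\eta r_i^{(t)}\ge1/2$.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix $i$. Abbreviate $\alpha=\alpha^{(t)}$, $r=r^{(t)}$, $\bar r=r^{(t-1)}$, $g=g^{(t)}$ and $d=d^{(t)}$, and let sums run over the coordinates in $\cK_i$. Since $0<\alpha\le\eta/8$, we have $|\alpha r|\le1/2$. Therefore $B-R^{(t)}=(1-\alpha r)/\alpha>0$, and
\[
\alpha^{(t+1)}=\frac{\alpha}{1-\alpha r}\le\frac\eta4,
\qquad
\alpha^{(t+1)}-\alpha=\alpha^2r+\alpha^{(t+1)}(\alpha r)^2 .
\]
Summing the last identity gives $P^{(t+1)}-P^{(t)}\le\sum\alpha^2r+\frac\eta4g^2$. By Lemma~\ref{lem:local}, $\sum\alpha^2(1+\eta\bar r)\,r=0$. Using $-2r\bar r\le(r-\bar r)^2-r^2$ and $\sum\alpha^2\le(P^{(t)})^2\le\eta^2/64$, we obtain
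\[
\sum\alpha^2r=-\eta\sum\alpha^2r\bar r\le\frac\eta2\sum\alpha^2(r-\bar r)^2-\frac\eta2g^2\le\frac{\eta^3}{128}d^2-\frac\eta2g^2 .
\]
This proves~\eqref{eq:potential}. For~\eqref{eq:movement}, write
\[
\log w^{(t+1)}-\log w^{(t)}=-2\log(1-\alpha r)+\log(1+\eta r)-\log(1+\eta\bar r).
\]
The logarithm is $2$-Lipschitz on $[1/2,\infty)$, so each entry has absolute value at most $4\|\alpha r\|_\infty+2\eta d\le4g+2\eta d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $t$ that $R_i^{(t-1)}<B$ and $P_i^{(t)}\le\eta/8$ for all $i$. The regret bound then follows from~\eqref{eq:reduction}, since $B=768\,n|\Sigma|^3\depth$. For $t=1$ we have $P_i^{(1)}=|\cK_i|/B\le\eta/16$.

Assume the claim for all $t\le T$. Lemma~\ref{lem:step} applies to these rounds, so $R_i^{(T)}<B$, and it remains to bound $P_i^{(T+1)}$. Set
\[
V\coloneqq\Bigl(\sum_{t=1}^T(d^{(t)})^2\Bigr)^{1/2},
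\qquad
G_i\coloneqq\Bigl(\sum_{t=1}^T(g_i^{(t)})^2\Bigr)^{1/2},
\qquad
G\coloneqq\max_iG_i .
\]
We have $d^{(1)}\le2$. Since $12|\Sigma|\depth=1/(4n\eta)$, Proposition~\ref{prop:lipschitz} and~\eqref{eq:movement} give
\[
d^{(t+1)}\le\frac1{n\eta}\sum_{i=1}^ng_i^{(t)}+\frac12d^{(t)}
\qquad(1\le t<T).
\]
The triangle inequality in $\R^T$ yields $V\le2+G/\eta+V/2$, and hence $V^2\le32+8G^2/\eta^2$. Summing~\eqref{eq:potential} over $t\le T$ and using $\eta^2\le1/16$, we find that for every $i$,
\[
0<P_i^{(T+1)}\le\frac\eta{16}+\frac{\eta^3}{128}V^2-\frac\eta4G_i^2\le\frac\eta{64}\bigl(5+4G^2-16G_i^2\bigr).
\]
For a player with $G_i=G$, this forces $G^2\le5/12$. Substituting back, every player has $P_i^{(T+1)}\le\frac\eta{64}\bigl(5+\frac53\bigr)<\frac\eta8$. This completes the induction.

It remains to count operations. For each trigger, the vector $q_\tau$ and all the values $\langle u,q_\tau^\sigma\rangle$ and $\langle u,q_\tau^j\rangle$ are computed from~\eqref{eq:continuation} in two passes over the tree. So the weights and the local regrets cost $O(|\Sigma_i|^2)$ operations. Equation~\eqref{eq:fixed}, the flow constraints and $x[\varnothing]=1$ form a linear system with $|\Sigma_i|$ unknowns and $O(|\Sigma_i|)$ equations. It has only one real solution: otherwise a small step from the positive solution toward another one would stay in $\cQ_i$, contradicting Proposition~\ref{prop:stable}. Gaussian elimination finds it in $O(|\Sigma_i|^3)$ operations.
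\end{proof}

\end{document}
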